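# Optimal response-time tails in the light-tailed M/G/k queue at every load

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal asymptotic response-time tail of the preemptive M/G/k queue with known, light-tailed job sizes, for every $k\ge2$ and every load $\rho<1$. Under a mild regularity condition on the size $S$, it is $C^*e^{-\gamma t}+P(kS>t)$. We identify $C^*$, prove a lower bound that holds even for clairvoyant policies, and attain it with an online policy. Previously, an optimal policy was known only for one server or in the limit $\rho\to1$. We also show that FCFS and $\gamma$-Boost are strictly suboptimal at any fixed load at which a finite tail constant is possible.

## 1. Problem and results

### 1.1 Model

There are $k\ge2$ servers, each of speed $1/k$. Jobs arrive at the points $a_j$ of a Poisson process of rate $\lambda$ on $\mathbb R$. Their sizes $s_j$ are i.i.d. copies of $S>0$ and are known on arrival. The load is $\rho=\lambda ES<1$. Put
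$$M(\theta)=Ee^{\theta S},\qquad \mu=\sup\{\theta:M(\theta)<\infty\},\qquad \psi(\theta)=\lambda(M(\theta)-1)-\theta .$$
We assume that $\psi(\gamma)=0$ for some $\gamma\in(0,\mu)$. This holds at every load for the usual "class I" distributions, which include all phase-type and all bounded distributions.

A *policy* gives each job that has arrived a service rate in $[0,1/k]$, with total rate at most $1$. We require only that the schedule be jointly stationary with the arrivals, so a policy may be randomized and may know the future. It is *online* if its schedule up to any time is independent of later arrivals. Write $T_\pi$ for the response time of a typical job and $W_\pi(t)$ for the total remaining work. Always $T_\pi\ge kS$. The *tail constant* of $\pi$ is $\limsup_{t\to\infty}e^{\gamma t}P(T_\pi>t)$.

### 1.2 Best previous results

For one server, Nudge [5] and Van Houdt's Nudge-$K$ [13] showed that FCFS does not minimize the tail constant. Yu and Scully [15] found the minimum, which their policy $\gamma$-Boost attains:
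$$C_{\rm Boost}=C_1\frac\gamma\lambda\, e^{\lambda E[b(S)(e^{\gamma S}-1)]},\qquad b(s)=\frac1\gamma\log\frac1{1-e^{-\gamma s}},\qquad C_1=\frac{1-\rho}{\psi'(\gamma)} .$$
Single-server results for unknown or partly known sizes appear in [6, 3].

For $k\ge2$, Yu, Harlev, Adakroy and Scully [14] proved that $\gamma$-Boost is optimal in the limit $\rho\to1$. They found that it degrades at lower loads, and proposed a heuristic without an optimality proof. As of October 2026, this was reported to be the only tail-optimality result for light-tailed multiserver queues [11, §6]. The heavy-tailed multiserver problem was solved in [10, 11]. We treat the light-tailed problem at fixed load.

### 1.3 The optimal constant

The constant is built from a workload process and a deterministic optimization problem.

**The workload.** Let $A(u,t]$ be the total size of the jobs arriving in $(u,t]$. For $a_j\le u$, let $r_j(u)=(s_j-(u-a_j)/k)^+$, the remaining size of job $j$ if it never waits. Define
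$$Y(u)=\sum_{a_j\le u}r_j(u),\qquad W(t)=\sup_{u\le t}\{Y(u)+A(u,t]-(t-u)\}.\tag{1}$$
Let $1-I(t)$ be the rate at which $W$ decreases just after $t$, and put
$$\kappa=\frac{E[I(0)e^{\gamma W(0)}]}{1-\rho}.$$

**The batch problem.** A *plan* for a finite set of pairs $(\alpha_j,s_j)$ is a vector $g\ge0$ such that
$$\sum_j\min\{s_j,(u-g_j)^+/k\}\le u\qquad\text{for all }u\ge0.\tag{2}$$
One can think of $g_j+ks_j$ as a deadline for job $j$. The *cost* of the plan is $\sum_je^{\gamma(g_j-\alpha_j)}$, and $\mathrm{OPT}$ is the least cost. Let $v(h)=E\,\mathrm{OPT}$ when the $\alpha_j$ are Poisson of rate $\lambda$ on $(0,h]$ and the sizes are i.i.d. copies of $S$. Define
$$\Gamma=\inf_{h>0}\frac{v(h)}{\lambda h},\qquad C^*=\kappa\,C_1\,e^{\lambda kE[S(e^{\gamma S}-1)]}\,\Gamma,\qquad \Phi(t)=C^*e^{-\gamma t}+P(kS>t).$$

### 1.4 New results

**Theorem 1.**

(a) Every policy $\pi$ satisfies $\limsup_{t\to\infty}P(T_\pi>t)/\Phi(t)\ge1$.

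(b) The online policy Guarded Batch (GB) of Section 5 satisfies, for every $\nu<2\mu/(k+1)$,
$$P(T_{\rm GB}>t)\le(C^*+o(1))e^{-\gamma t}+P(kS>t)+O(e^{-\nu t}).$$

(c) Suppose that $\mu>(k+1)\gamma/2$, or that $x^{-1}\log P(S>x)$ converges. Then $\limsup_{t\to\infty} P(T_{\rm GB}>t)/\Phi(t)=1$, so GB is optimal.

Part (c) covers all phase-type, gamma and bounded distributions at all loads. For exponential sizes of mean $1$, we get $\Phi(t)=C^*e^{-(1-\rho)t}+e^{-t/k}$. The theorem covers both sides of the transition at $\rho=1-1/k$, and the transition point itself.

**Theorem 2.**

(a) $C_{\rm Boost}<\kappa C_{\rm Boost}\le C^*<\infty$. Thus the single-server optimum is unattainable at any fixed load.

(b) Suppose $P(kS>t)=O(e^{-\gamma t})$. Every online policy with $P(W_\pi(0)>W(0))>0$ has $\limsup_{t\to\infty} P(T_\pi>t)/\Phi(t)>1$. This includes all online policies that are nonpreemptive or give each job a fixed priority, in particular FCFS, Nudge-$K$ and $\gamma$-Boost.

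**Scope.** When $\mu>kγ$, Theorem 1 says that $C^*$ is the minimum tail constant. Under (c), the Boxma–Zwart inequality [2], $\limsup_t P(T_{\rm GB}>t)/P(T_\pi>t)\le1$, holds for every $\pi$ for which $P(T_\pi>t)/\Phi(t)$ has a limit. It holds for all $\pi$ when $e^{\gamma t}P(kS>t)\to\infty$. Part (a) does not rule out a policy with an oscillating tail that does better at selected values of $t$. We do not claim a closed form for $\Gamma$ or an efficient algorithm for the batch problem.

### 1.5 Method and credit

Our method resembles Van Houdt's single-server analysis [13]. A job in the tail sees a very long queue. Reordering jobs near it leaves the workload unchanged, and multiplies the workload's tail constant by an exponential moment of the local change in delay.

With several servers, reordering does change the workload. We restore invariance with a rule, the *guard*, under which every priority order has the same, minimal workload. We then optimize over all local reorderings.

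Several ingredients come from earlier work:

- Shifted arrival times and batch problems with exponential cost come from [15].
- The guard follows Hong and Leung's algorithm for a common deadline [7].
- Condition (2) is Horn's feasibility condition [8], and we execute plans by least laxity first [4].
- The decomposition in Lemma 2 is of the type used in [12].
- Favoring very large jobs appears in [14, 10].

We use these standard facts about the Poisson process of jobs [9].

- **Exponential formula.** $E\exp\sum_jf(a_j,s_j)=\exp\big(\lambda\int E[e^{f(a,S)}-1]\,da\big)$. Weighting the law by this exponential gives a Poisson process with intensity multiplied by $e^f$. Write $P_\theta$ for the law with intensity multiplied by $e^{\theta s}$.
- **Mecke's formula.** Seen from a typical job, the other jobs form an independent copy of the process.
- **Displacement.** Define the *virtual arrival time* $\tau_j=a_j-ks_j$. The process $(\tau_j,s_j)$ has the same law as $(a_j,s_j)$.

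We also use the Cramér–Lundberg theorem [1, Ch. XIII]. It says that the stationary workload $W_1$ of the unit-speed M/G/1 queue satisfies $P(W_1>x)\le e^{-\gamma x}$ and $P(W_1>x)\sim C_1e^{-\gamma x}$.

## 2. The minimal workload

By the exponential formula, $Ee^{\gamma Y(0)}=\exp\big(\lambda kE\int_0^S(e^{\gamma x}-1)dx\big)<\infty$. Since $Y(u)+A(u,0]$ is nonincreasing in $u$, for $\theta>0$ we have
$$e^{\theta W(0)}\le e^\theta\sum_{n\ge0}e^{\theta(Y(-n)+A(-n,0]-n)}.\tag{3}$$
The $n$th summand has mean $e^{n\psi(\theta)}Ee^{\theta Y(0)}$. Hence $Ee^{\theta W(0)}<\infty$ for $0<\theta<\gamma$.

If $W(0)\le w$ and no job arrives in $(0,kw]$, then $W(kw)=0$. So $P(W(0)=0)>0$, and by ergodicity $W$ has zeros arbitrarily far in the past and future. After a zero $t_0$, the supremum in (1) may be restricted to $u\ge t_0$. A *busy period* is a maximal interval on which $W>0$.

For remaining sizes $x_1,\dots,x_n>0$, define the *level*
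$$c=\max\Big\{z\ge0:\sum_i\min(x_i,z)\ge kz\Big\}.$$
Job $i$ is *critical* if $x_i\ge c$. Concavity of $\sum_i\min(x_i,z)-kz$ gives the following facts.

- The level is the unique $z\ge 0$ such that $\sum_i\min(x_i,z)=kz$ and fewer than $k$ of the $x_i$ exceed $z$.
- For $z\ge c$, we have $\sum_i\min(x_i,z)\le kz$.
- If $n<k$, then $c=0$. If $n\le k$, all jobs are critical. If $n>k$, at most $k-1$ are.

Also, an arrival cannot decrease $c$. A policy is *guarded* if it always serves $\min(n,k)$ jobs at full speed, including all critical jobs.

**Lemma 1.** Every policy has $W_\pi\ge W$. A guarded policy started empty at a zero of $W$ has workload exactly $W$. Under it, $W=Y$ whenever fewer than $k$ jobs are present.

*Proof.* Any policy has $W_\pi(u)\ge Y(u)$ and $W_\pi(t)\ge W_\pi(u)+A(u,t]-(t-u)$. This proves the first claim.

Consider a guarded policy between arrivals. Let $z$ start at $c>0$ and decrease at rate $1/k$. For each of the $k$ jobs in service, $\min(x_i,z)$ decreases at rate $1/k$. For waiting jobs it is constant. A waiting job enters service when $z$ reaches its remaining size, so the set $\{i:x_i>z\}$ does not change. By the characterization above, $z$ remains the level until it reaches $0$.

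Since arrivals cannot decrease $c$, a job that has ever waited satisfies $x_i\le c$ until it leaves. When fewer than $k$ jobs are present, $c=0$, so none of them has waited. The workload then equals $Y$.

Given $t$, let $u$ be the supremum of the times up to $t$ with fewer than $k$ jobs present. The workload at $u$ is $Y(u)$, because an arrival increases both quantities equally. All servers are busy on $(u,t)$. So the workload at $t$ is $Y(u)+A(u,t]-(t-u)\le W(t)$. ∎

Thus $I$ is the fraction of idle servers under any guarded policy. Define
$$V(y)=\sum_js_j\mathbf 1\{\tau_j\le y<a_j\},\qquad R(y)=W(y)+V(y).$$
Under a guarded policy, $R(y)$ is the work left at time $y$ on all jobs with $\tau_j\le y$, whether or not they have arrived. It is independent of the jobs with $\tau_j>y$.

**Lemma 2.** We have $1<\kappa<\infty$. Put $C_R=\kappa C_1e^{\lambda kE[S(e^{\gamma S}-1)]}$, so that $C^*=C_R\Gamma$. Then
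$$P(W(0)>x)\sim\kappa C_1e^{-\gamma x},\qquad P(R(0)>x)\sim C_Re^{-\gamma x}.$$
Both probabilities are at most a constant times $e^{-\gamma x}$ for all real $x$.

*Proof.* The drift of $e^{\theta W}$ is
$$\psi(\theta)e^{\theta W}+\theta Ie^{\theta W}.\tag{4}$$
For $\theta=-z<0$, stationarity makes its mean zero. Hence
$$Ee^{-zW}=\frac{(1-\rho)z}{\psi(-z)}\cdot\frac{E[Ie^{-zW}]}{1-\rho}.$$
The first factor is the Pollaczek–Khinchine transform of $W_1$. Letting $z\downarrow0$ gives $EI=1-\rho$. So $W$ is distributed as $W_1+W'$, where $W'\ge0$ is independent of $W_1$ and $Ee^{\gamma W'}=\kappa$.

By Lemma 1, $\kappa\le Ee^{\gamma Y}/(1-\rho)<\infty$. Also $\kappa>1$, because exactly one job is present with positive probability.

Finally, $V(0)$ is independent of $W(0)$, and $Ee^{\gamma V(0)}=e^{\lambda kE[S(e^{\gamma S}-1)]}$. Condition on $W'$ and $V(0)$, then apply Cramér–Lundberg and dominated convergence. ∎

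**Lemma 3.** Let $B$ be the age of the current busy period at time $0$, with $B=0$ if $W(0)=0$. Then $P(B>x)=O(e^{-\eta x})$ for some $\eta>0$.

*Proof.* Put $\theta=\gamma/k$, $\zeta=k(\lambda+1)$ and $\Lambda=\sum_j(e^{\gamma r_j}-1)$. If $I>0$, then $W$ is a sum of fewer than $k$ nonzero $r_j$, so $e^{\theta W}\le1+\Lambda$. While $W>0$, it decreases at rate at least $1/k$. On $\{W>0\}$ we therefore have these drift bounds:

- $e^{\theta W}$ has drift at most $\psi(\theta)e^{\theta W}+\theta(1+\Lambda)$, by (4);
- $\Lambda$ has drift at most $\gamma-\theta\Lambda$;
- $1-e^{-\zeta W}$ has drift at most $(\lambda-\zeta/k)e^{-\zeta W}=-e^{-\zeta W}$.

Note that $\psi(\theta)<0$. Choose $b_0>0$ with $3\gamma\le\frac12|\psi(\theta)|e^{\theta w}+b_0e^{-\zeta w}$ for all $w\ge0$. Then $F=e^{\theta W}+2\Lambda+b_0(1-e^{-\zeta W})$ has drift at most $-\frac12|\psi(\theta)|e^{\theta W}-\theta\Lambda\le-\eta F$ on $\{W>0\}$, for some $\eta>0$.

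So $e^{\eta u}F(u)$, stopped when $W$ hits $0$, is a supermartingale. Since $F\ge1$, we get $P(W>0\text{ on }[0,x])\le e^{-\eta x}EF(0)$, and $EF(0)<\infty$. Stationarity finishes the proof. ∎

## 3. The batch problem

Replacing each $g_j$ by $\min(g_j,\sum_is_i)$ preserves (2) and does not increase the cost. So we may minimize over a compact set, and an optimal plan exists. To fix one, order the jobs by $\alpha_j$ and take the lexicographically least optimal plan.

Let $\mathrm{OPT}_\theta$ be the optimum with $\theta$ in place of $\gamma$. By compactness it is continuous in $\theta$.

**Lemma 4.** We have $v(h)\le\lambda h$, and $v(h)/(\lambda h)\to\Gamma$ as $h\to\infty$. Moreover, $Z=\sum_je^{-\gamma\alpha_j/2}$ satisfies $E[Z\cdot\mathrm{OPT}]\le c_0\lambda h$, where $c_0=3+2\lambda/\gamma$.

*Proof.* The choice $g_j=\sum_{\alpha_i<\alpha_j}s_i$ is a plan. By Mecke's formula, its expected cost is $\lambda\int_0^hEe^{\gamma(A(0,a]-a)}da=\lambda h$. The same plan gives
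$$E[Z\cdot\mathrm{OPT}]\le\lambda\int_0^hE\big[e^{\gamma(A(0,a]-a)}(1+Z)\big]da.$$
Under the weight $e^{\gamma(A(0,a]-a)}$, the arrival rate is at most $\lambda M(\gamma)=\lambda+\gamma$. So the integrand is at most $1+2(\lambda+\gamma)/\gamma=c_0$.

Now take optimal plans for two consecutive intervals of lengths $h$ and $h'$. Let $A$ be the total size in the first, and add $A$ to every entry of the second plan. The result satisfies (2), since the two groups contribute at most $\min(u,A)$ and $(u-A)^+$. Hence
$$v(h+h')\le v(h)+Ee^{\gamma(A-h)}\,v(h')=v(h)+v(h').$$
Fekete's lemma gives the limit. ∎

## 4. The lower bound

**Proposition 5.** If a policy has $P(T>t)=O(e^{-\gamma t})$, then
$$\limsup_{t\to\infty}e^{\gamma t}\big(P(T>t)-P(kS>t)\big)\ge C^*.$$

This implies Theorem 1(a). Indeed, suppose $P(T>t)\le(1-\varepsilon)\Phi(t)$ for all large $t$. Since $P(kS>t)\le P(T>t)$, we get $P(T>t)=O(e^{-\gamma t})$. The limsup above is then at most $(1-\varepsilon)C^*$. This contradicts the proposition, because $C^*>0$ by Theorem 2(a), which is proved independently.

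*Proof.* Fix $h,q,K,L>0$ and $\theta\in[\gamma/2,\gamma)$. Let $d_j$ be the completion time of job $j$. Call a job *early* if $\tau_j\le0$. Let $\mathcal J$ be the set of jobs with $\tau_j\in(0,h]$, viewed as a batch with $\alpha_j=\tau_j$.

**Extracting a plan.** Write $R=R(0)$, and let $d^*$ be the maximum of $0$ and the completion times of the early jobs. By Lemma 1, early jobs receive at least $R$ work during $[0,d^*]$. So $d^*\ge R$. For $j\in\mathcal J$, put
$$g_j=\max(d_j-ks_j,\ d^*)-R\ \ge 0.$$

We check (2). For $u\le d^*-R$, its left side is zero. Let $u>d^*-R$. At time $u+R$, job $j\in\mathcal J$ has at most $(d_j-u-R)^+/k$ work left. So it has received at least $\min\{s_j,(u-g_j)^+/k\}$, all after time $0$. The early jobs use at least $R$ of the capacity of $[0,u+R]$, which leaves at most $u$. This proves (2).

Since $d_j-ks_j-\tau_j$ is the response time $T_j$, we obtain
$$e^{\theta R}\,\mathrm{OPT}_\theta\le\sum_{j\in\mathcal J}e^{\theta T_j}+e^{\theta d^*}Z.\tag{5}$$

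**Taking expectations.** Let $\mathcal Q$ be the event that all early jobs arrive by time $q$. On $\mathcal Q$ we have $e^{\theta d^*}\le1+\sum_{a_j\le q}e^{\theta(a_j+T_j)}$. Let $\mathcal Z$ be the event that $Z\le K$ and all sizes in $\mathcal J$ are at most $L$.

The objects $W(0)$, $(V(0),\mathcal Q)$ and $\mathcal J$ depend on disjoint parts of the Poisson process, so they are independent. Integrate (5) over $\mathcal Q\cap\mathcal Z$ and use stationarity:
$$Ee^{\theta W(0)}\,E[e^{\theta V(0)};\mathcal Q]\,E[\mathrm{OPT}_\theta;\mathcal Z]\le\lambda hE[e^{\theta T};S\le L]+K\Big(1+\frac{\lambda e^{\theta q}}\theta Ee^{\theta T}\Big).$$

**Taking limits.** Let $C_T<\infty$ be the tail constant of the policy, and let
$$\ell=\sup_L\ \limsup_{t\to\infty}e^{\gamma t}P(T>t,S\le L).$$
Multiply the last inequality by $(\gamma-\theta)/\gamma$ and let $\theta\uparrow\gamma$. Using $e^{\theta x}=1+\int_0^x\theta e^{\theta t}dt$, Lemma 2 and Fatou's lemma, we get
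$$\kappa C_1\,E[e^{\gamma V(0)};\mathcal Q]\,E[\mathrm{OPT};\mathcal Z]\le\lambda h\ell+K\lambda e^{\gamma q}C_T/\gamma .$$

Let $L\to\infty$. By Lemma 4, $E[\mathrm{OPT};Z\le K]\ge\lambda h(\Gamma-c_0/K)$. Divide by $\lambda h$, let $h\to\infty$, and then let $K,q\to\infty$. This gives $\ell\ge C^*$.

Finally, $P(T>t)-P(kS>t)\ge P(T>t,S\le L)$ for $t\ge kL$. ∎

## 5. The Guarded Batch policy

Let $f(x)=\sqrt{\log\log(x+e)}$. At the start $t_0$ of each busy period, draw independent uniform variables $\xi,U\in(0,1)$. A job $j$ arriving when the busy period has age $B_j=a_j-t_0$ gets three labels.

- It is *express* if $s_j^2>B_j$, and *ordinary* otherwise.
- Its *mesh* is $h_j=\lceil\xi+f(B_j)\rceil$.
- Its *window* is the cell $(y,y+h_j]$ of the grid $t_0+h_j(U+\mathbb Z)$ that contains $\tau_j$.

For each window $(y,y+h]$, maintain the optimal plan $g$ for the pairs $(\tau_j-y,s_j)$ of all jobs assigned to it so far. This includes express and completed jobs. A job with remaining size $x_j$ has *key*
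$$\big\lfloor h_j\big(g_j+k(s_j-x_j)\big)\big\rfloor .$$

Rank the jobs as follows, breaking ties by arrival order.

1. Express jobs come first, in decreasing order of original size.
2. Ordinary jobs follow, in increasing order of the right endpoint of their window, and then of key.

**GB serves all critical jobs and gives the remaining servers to the highest-ranked noncritical jobs.**

GB is online, stationary and guarded. It switches only finitely often between arrivals, since critical jobs stay critical and each key changes finitely often.

## 6. The upper bound

Add a tagged job of size $s\sim S$ at time $0$, so that $\tau_0=-ks$. The quantities $A$ and $R$ exclude this job. Write $W_0=W(0-)$. Let $\omega$ be the time the tagged job spends waiting during $[0,t]$. Then
$$T>t\ \Longrightarrow\ \omega>t-ks.\tag{6}$$

Throughout, $t$ is large. By Lemma 3, fix $K\ge1$ with $P(B>Kt)=o(e^{-\gamma t})$, and work on $\{B\le Kt\}$. Every job that the tagged job meets by time $t$ then arrives in $[-Kt,t]$ and has mesh at most
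$$m=f((K+1)t)+2.$$
For $\theta<\mu$, put $\varepsilon_L(\theta)=\lambda E[e^{\theta S};S>L]$. This tends to $0$ as $L\to\infty$.

We first bound the delay that the guard can cause.

**Lemma 6.** Let $H$ contain every job that outranks the tagged job at some time in $[0,t]$ when both are present. Let $w$ be the work done in $[0,t]$ on other jobs that lie in $H$ or have size above $L$. Then
$$\omega\le w+k^2L+kL\cdot\#\{j\in H:0<a_j\le t\}.$$
If $\omega>0$, then $H$ is nonempty.

*Proof.* When the tagged job waits, all servers are busy and at most $k-1$ jobs are critical. So some noncritical job is in service, and it belongs to $H$.

Call a waiting instant *exceptional* if a job outside $H$ of size at most $L$ is in service. The other waiting instants have total length at most $w$.

At an exceptional instant, that job must be critical, so $c\le L$. Consider $\sum\min(x_j,L)$, summed over the jobs of $H$ that are present. At an exceptional instant this sum is at most $kL$. It is also decreasing at rate at least $1/k$, since the noncritical job in service has $x_j<c\le L$. The sum increases only when a job of $H$ arrives, and then by at most $L$. So the exceptional instants have total length at most $k(kL+L\cdot\#\{j\in H:0<a_j\le t\})$. ∎

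The case $ks>t$ contributes $P(kS>t)$. Step 1 treats $t^{2/3}<s\le t/k$, and Steps 2–4 treat $s\le t^{2/3}$.

### Step 1. Large tagged jobs

Suppose $t^{2/3}<s\le t/k$ and $T>t$. Since $s^2>Kt$, the tagged job is express. Take $H$ to be the other jobs of size at least $s$ arriving in $[-Kt,t]$. Let $A_L$ be the total size of the other jobs of size above $L$ arriving in that interval.

By (6), $\omega>0$, so $H$ is nonempty and $A_L\ge s$. Also $\#H\le t^{-2/3}A_L$. Lemma 6 gives
$$t<ks+(1+kLt^{-2/3})A_L+k^2L\le(1+o(1))\frac{k+1}2(s+A_L)+k^2L .$$
For $0<\theta<\mu$, Chernoff's bound shows that this has probability at most
$$M(\theta)\exp\Big((K+1)\varepsilon_L(\theta)t-\frac{2\theta t}{k+1}+o(t)\Big).$$
Choose $\theta>\nu(k+1)/2$ and then $L$ large. The bound is $O(e^{-\nu t})$.

### Step 2. Other late jobs see a long queue with no critical jobs

Let $\mathcal E=\{T>t,\ B\le Kt,\ s\le t^{2/3}\}$. A later arrival that outranks the tagged job either is express, so that $a_j<s_j^2$, or has $\tau_j\le\tau_0+m$. In both cases $a_j\le m+ks_j+s_j^2$. Define
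$$D=\sum_{0<a_j\le t}s_j\mathbf 1\{s_j>L\}+(k+1)L\cdot\#\{j:0<a_j\le m+ks_j+s_j^2\}.$$
By Lemma 6 and (6),
$$W_0+D\ge t-kt^{2/3}-k^2L=t-o(t)\qquad\text{on }\mathcal E.\tag{7}$$

The variable $D$ is independent of the past. Fix $\theta\in(\gamma,\mu)$ and write $\varepsilon_L=\varepsilon_L(\theta)$. The exponential formula gives
$$Ee^{\theta D}\le\exp\big(\varepsilon_Lt+\lambda e^{\theta(k+1)L}E[e^{\theta S}(m+kS+S^2)]\big)=e^{\varepsilon_Lt+o(t)}.\tag{8}$$

Put $\delta=\rho/8$, and choose $\sigma\in(0,1)$ with $\sigma\lambda E[Se^{\gamma S}]<1/2$. Define two bad events.

- $\mathcal B_-$: either $A(-\sigma t,0]>t/2$, or a job of size at least $\delta t/k$ arrives in $[-Kt,0)$.
- $\mathcal B_+$: either $A(0,t/2]<\rho t/4$, or $D>\delta t/2$, or a job of size at least $\delta t/k$ arrives in $(0,t]$.

By Chernoff's bound and (8), there is $\eta>0$, the same for all large $L$, such that $P(\mathcal B_+)\le e^{-\eta t}$ and $P_\gamma(\mathcal B_-)\le e^{-\eta t}$ for large $t$.

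For $\mathcal B_+$, use (7), Lemma 2 and Hölder's inequality:
$$P(\mathcal E\cap\mathcal B_+)\le e^{-\gamma t+o(t)}E[e^{\gamma D};\mathcal B_+]\le e^{-\gamma t+\varepsilon_Lt-(1-\gamma/\theta)\eta t+o(t)}.$$

For $\mathcal B_-$, use (3) with exponent $\gamma$. On $\{B\le Kt\}$, only the terms $n\le Kt+1$ are needed. Each has mean $Ee^{\gamma Y(0)}$, and weighting by it multiplies the intensity by at most $e^{\gamma s}$. Adding jobs preserves $\mathcal B_-$, so its weighted probability is at most $P_\gamma(\mathcal B_-)$. Hence $E[e^{\gamma W_0};B\le Kt,\mathcal B_-]=O(te^{-\eta t})$. By (7), (8) and Markov's inequality,
$$P(\mathcal E\cap\mathcal B_-)\le e^{-\gamma t+\varepsilon_Lt-\eta t+o(t)}.$$

Fix $L$ large enough that both bounds are $o(e^{-\gamma t})$. It remains to study $G=\mathcal E\setminus(\mathcal B_-\cup\mathcal B_+)$. We claim that on $G$:

**(G1)** During $[-\sigma t,t]$, the servers work on the $k$ highest-ranked jobs. Also $B\ge\sigma t$.

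**(G2)** During $[-\sigma t,t/4]$, every job in service is express or has $\tau_j\le-\sigma t+m$.

To prove (G1), note that $W_0\ge(1-\delta)t$ by (7). The workload is therefore at least $(1/2-\delta)t$ on $[-\sigma t,t/2]$, and at least $(\rho/4-\delta)t=\delta t$ on $[t/2,t]$. Every job present has size below $\delta t/k$. So the level is the workload divided by $k$, and no job is critical.

To prove (G2), consider the jobs that arrived by $-\sigma t$. At time $0$ they have at least $W_0-t/2\ge3t/8$ work left. Until time $t/4$ they have at least $t/8>\delta t$ left, so more than $k$ of them are present. One of them is thus waiting, and its window ends by $-\sigma t+m$. By (G1), every job in service outranks it.

### Step 3. Removing nearby express jobs and changes of mesh

Put $y_1=\tau_0-m$ and $z=t^{1/3}$. On $G$ we have $y_1>-\sigma t/2+m$. A job arriving in $[-\sigma t/2,t]$ has $B_j\in[\sigma t/2,(K+1)t]$, so it can be express only if its size exceeds $z$.

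Let $\mathcal B$ be the union of these events:

1. $s>z$;
2. $\lceil\xi+f(\sigma t/2)\rceil\ne\lceil\xi+f((K+1)t)\rceil$;
3. some other job has $\tau_j\in(y_1,y_1+2t]$ and $s_j>z$.

Let $J$ be the total size of the other jobs that either have $\tau_j\in(y_1,y_1+2m]$ or are as in event 3.

On $G$, consider the interval $[y_1,0]$ together with the tagged job's waiting instants in $[0,t]$. By (6), their total length exceeds $t$. By (G1) and (G2), at these times all servers work on other jobs that are express or have $\tau_j\le y_1+2m$. The work available on such jobs during $[y_1,t]$ is at most $R(y_1)+J$. Hence $R(y_1)+J>t$.

Given $s$, the variable $R(y_1)$ is independent of $(J,\mathcal B)$. So Lemma 2 gives
$$P(G\cap\mathcal B)\le O(e^{-\gamma t})\,E[e^{\gamma J};\mathcal B].$$

Let $p_t=2\lambda tE[e^{\gamma S};S>z]$. Since $\gamma<\mu$, it decays faster than any power of $t$. We have $Ee^{\gamma J}\le e^{2\gamma m+p_t}$.

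Events 1 and 2 are independent of $J$, because the conditional law of $J$ given $(s,\xi)$ does not depend on $(s,\xi)$. Event 1 has probability $O(e^{-\gamma z})$. Event 2 has probability at most $f((K+1)t)-f(\sigma t/2)=O(1/\log t)$. By Mecke's formula, event 3 contributes at most $p_tEe^{\gamma J}$.

Since $m=O(\sqrt{\log\log t})$, we get $E[e^{\gamma J};\mathcal B]=O(e^{2\gamma m}/\log t)\to0$. Thus $P(G\cap\mathcal B)=o(e^{-\gamma t})$.

### Step 4. The sharp estimate

Let $h=\lceil\xi+f(t)\rceil$. Let $(y,y+h]$ be the cell of the mesh-$h$ grid containing $\tau_0$, so $y\ge y_1$. Let $\mathcal J$ consist of all jobs with $\tau_j$ in this cell, including the tagged job. Let $g$ be its optimal plan, with $\alpha_j=\tau_j-y$.

On $G\setminus\mathcal B$, the following hold.

- The jobs of $\mathcal J$ have size at most $z$ and arrive before $t/4$. They are ordinary and have window $(y,y+h]$. So GB uses the plan $g$ throughout $[t/4,t]$.
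- Jobs with $\tau_j>y+h$ that arrive by $t$ are ordinary and have later windows.
- Jobs with $\tau_j\le y$ that are present before $t$ outrank those of $\mathcal J$. Indeed, each has mesh $h$ or arrived before $-\sigma t/2$, so its window ends by $y$. They all arrive before $y+\delta t<t/4$.

By (6), the tagged job waits at some time $u\in(t/4,t]$. Let $x_0$ be its remaining size at $u$, and let $\phi$ be one plus its key at $u$, divided by $h$. Then
$$\phi\le g_0+k(s-x_0)+1/h.$$

Call two kinds of work *urgent*: all work of jobs with $\tau_j\le y$, and the first $\min\{s_j,(\phi-g_j)^+/k\}$ units of each $j\in\mathcal J$. By (2), the urgent work left at time $y$ is at most $R(y)+\phi$.

We claim that all servers do urgent work throughout $[y,u]$. On $[y,t/4]$ this follows from (G2), since all express jobs present have $\tau_j\le y$.

On $[t/4,u]$, an unfinished job of $\mathcal J$ has urgent work left exactly when its key is at most the tagged job's key at $u$. So jobs with urgent work left outrank all others. No such job arrives in this interval, so their number is nonincreasing. At time $u$ there are more than $k$ of them, because the tagged job is one and is waiting. The claim now follows from (G1).

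Therefore
$$u-y\le R(y)+g_0+k(s-x_0)+1/h.$$
Let $u$ tend to the supremum of the waiting instants in $[0,t]$. From then until $t$, the tagged job is served without finishing, so $t-u<kx_0$. Since $y+ks=-\alpha_0$, we conclude that
$$t<R(y)+g_0-\alpha_0+1/h\qquad\text{on }G\setminus\mathcal B.\tag{9}$$
On this event we also have $R(y)\ge W(y)\ge\delta t$.

Because $U$ is uniform, given $\xi$ the offset $\alpha_0$ is uniform on $(0,h]$ and independent of $s$ and the other jobs. Given $(\xi,s,\alpha_0)$, the variable $R(y)$ has its stationary law and is independent of $\mathcal J$.

By Lemma 2, $P(R(0)>x,\ R(0)\ge\delta t)\le(C_R+o(1))e^{-\gamma x}$ as $t\to\infty$, uniformly in real $x$. So (9) gives
$$P(G\setminus\mathcal B)\le(C_R+o(1))\,e^{-\gamma t}\,E\big[e^{\gamma/h}e^{\gamma(g_0-\alpha_0)}\big].$$
Mecke's formula gives $E[e^{\gamma(g_0-\alpha_0)}\mid\xi]=v(h)/(\lambda h)$. Since $h\ge f(t)\to\infty$, Lemma 4 shows that the right side is $(C^*+o(1))e^{-\gamma t}$.

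Adding the bounds of Steps 1–4 proves Theorem 1(b).

**Proof of Theorem 1(c).** If $\mu>(k+1)\gamma/2$, take $\nu>\gamma$. Otherwise $\mu$ is finite, and the assumed limit must equal $-\mu$. Then $P(kS>t)=e^{-(\mu/k+o(1))t}$. Since $k\ge2$, we can take $\nu\in(\mu/k,\,2\mu/(k+1))$. In both cases $e^{-\nu t}=o(\Phi(t))$, and (a) and (b) give the result. ∎

## 7. Proof of Theorem 2

**Part (a).** Lemmas 2 and 4 give $\kappa>1$ and $C^*<\infty$. It remains to bound $\Gamma$ from below.

Given a plan, order the jobs by $g_j+ks_j$, and let $p_j$ be the partial sums of their sizes in this order. Condition (2) at $u=g_j+ks_j$ gives $p_j\le g_j+ks_j$. Put $\beta_j=\alpha_j+ks_j-b(s_j)$. Then
$$e^{\gamma(g_j-\alpha_j)}\ge e^{\gamma(p_j-ks_j-\alpha_j)}=\int_{\beta_j}^\infty\gamma e^{-\gamma y}dy\int_{p_j-s_j}^{p_j}\gamma e^{\gamma u}du .$$
The intervals $(p_j-s_j,p_j)$ are disjoint subsets of $[0,\infty)$. With $A_y=\sum_js_j\mathbf 1\{\beta_j\le y\}$, summing over $j$ therefore gives
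$$\mathrm{OPT}\ge\gamma\int_0^he^{-\gamma y}(e^{\gamma A_y}-1)\,dy .$$

By the exponential formula,
$$Ee^{\gamma(A_y-y)}=\exp\big(\lambda E[(e^{\gamma S}-1)(l_y(S)-y)]\big),$$
where $l_y(S)$ is $y+b(S)-kS$ clipped to $[0,h]$.

Take $y=xh$ with $0<x<1$, and let $h\to\infty$. Then $l_y(S)-y\to b(S)-kS$. Dominated convergence applies, because $|l_y(S)-y|\le b(S)+kS$ and $(e^{\gamma s}-1)b(s)\le1/\gamma$. Fatou's lemma in $x$ now gives
$$\Gamma\ge\frac\gamma\lambda\exp\big(\lambda E[(e^{\gamma S}-1)(b(S)-kS)]\big).$$
This is the inequality $C^*\ge\kappa C_{\rm Boost}$.

**Part (b).** Since $\Phi(t)=O(e^{-\gamma t})$, we may assume $P(T_\pi>t)=O(e^{-\gamma t})$. For an online policy, $W_\pi(0)$ is independent of later arrivals. So the proof of Proposition 5 works with $W_\pi(0)$ in place of $W(0)$. It yields a constant strictly above $C^*$, and hence the claim, once we show that
$$\liminf_{\theta\uparrow\gamma}\ (\gamma-\theta)\big(Ee^{\theta W_\pi(0)}-Ee^{\theta W(0)}\big)>0.\tag{10}$$

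Choose $w>0$ and $\varepsilon\in(0,1)$ such that $F_0=\{W(0)\le w,\ W_\pi(0)\ge W(0)+2\varepsilon\}$ has probability $p>0$. Let $N(u)$ count the jobs with $0<a_j\le u$ and $r_j(u)>0$. Put $X(u)=\int_0^u(N(x)/k-1)\,dx$. Then
$$W(u)\ge W(0)+A(0,u]-u\ge X(u)+Y(u).$$

For integers $n\ge1$, let $F_n=F_0\cap\{X>w\text{ on }[\varepsilon,n]\}$. On $F_n$ we have $W>w+Y$ throughout $[\varepsilon,n]$. By Lemma 1, $W$ decreases at rate $1$ there, so $W_\pi-W$ cannot decrease. This difference loses at most $\varepsilon$ on $[0,\varepsilon]$, so $W_\pi(n)\ge W(n)+\varepsilon$.

Shift each $F_n$ back in time by $n$. The shifted events are disjoint, because on the $n$th one, $-n$ is the last nonpositive integer time with $W\le w$. By stationarity and $W(n)\ge A(0,n]-n$,
$$Ee^{\theta W_\pi(0)}-Ee^{\theta W(0)}\ge(e^{\theta\varepsilon}-1)\,p\,P_\theta\big(X>w\text{ on }[\varepsilon,\infty)\big)\sum_{n\ge1}e^{n\psi(\theta)} .$$

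The sum is asymptotic to $1/(\psi'(\gamma)(\gamma-\theta))$. The probability is nondecreasing in $\theta$, since adding jobs increases $X$.

That probability is positive when $\psi'(\theta)>0$, which holds for $\theta$ near $\gamma$. Indeed, $X(u)/u\to\psi'(\theta)$ almost surely under $P_\theta$. So $X$ is bounded below even if we ignore the arrivals in $(0,\varepsilon/2)$. With positive probability, those arrivals make up any given deficit by time $\varepsilon$. This proves (10).

Finally, we check the listed policies. Take $x>0$ in the support of $S$ and a small $\varepsilon>0$. With positive probability, $W(0)=0$ and exactly $k+1$ jobs arrive in $(0,3kx]$, all before time $\varepsilon$ and all with sizes within $\varepsilon$ of $x$. By (1), $W$ then returns to $0$ by time $(k+1)x+O(\varepsilon)$.

Under a nonpreemptive or fixed-priority policy, one of these jobs receives only $O(\varepsilon)$ service before another of them finishes. It is therefore present until time $2kx-O(\varepsilon)$. Since $2k>k+1$, we have $P(W_\pi(0)>W(0))>0$. ∎
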